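\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\mfm}{\mathfrak m}
\newcommand{\Aug}{\mathcal{A}ug}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\id}{id}

\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\begin{document}
\title[The Leibniz rule for Lagrangian cobordisms]{A short proof of the Leibniz rule in Floer theory for Lagrangian cobordisms}
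\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Legout defined a product on the Floer complexes of exact Lagrangian cobordisms and proved its Leibniz rule by matching degenerations in eight cases. We give a short proof for the same product. The rigid disks with boundary on the cobordisms define a morphism of algebras, and one boundary count shows that it is a chain map. The Leibniz rule follows formally, as do the $A_\infty$ equations and the $A_\infty$-functor equations. The argument takes place in a differential graded algebra whose definition needs no augmentation.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
Let $(P,\theta)$ be a Liouville manifold and let $Y=P\times\R$, with contact form $\alpha=dz+\theta$. The Reeb field $\partial_z$ has no closed orbit. All Legendrians in $Y$ are assumed closed and chord generic, so they have finitely many Reeb chords. Coefficients are in $\Z_2$, and gradings will play no role.

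The Chekanov--Eliashberg algebra $\cA(\La)$ of a Legendrian $\La$ is the differential graded algebra (DGA) freely generated by its Reeb chords, with differential counting rigid disks with one positive puncture \cite{Che,EGH,EES}. An \emph{augmentation} is a unital DGA map $\cA(\La)\to\Z_2$. By augmenting and dualizing the differential one obtains $A_\infty$ operations \cite{CEKSW}, which are the compositions of the category $\Aug_-(\La)$ of Bourgeois and Chantraine \cite{BC}.

\begin{defi}
An \emph{exact Lagrangian cobordism} from $\La^-$ to $\La^+$ is a properly embedded Lagrangian $\Sigma\subset(\R\times Y,d(e^t\alpha))$ which is compact over some interval $[-T,T]$, equals $\R\times\La^\pm$ for $\pm t\geq T$, and on which $e^t\alpha$ has a primitive that is constant on each of the two ends.
\end{defi}

A cobordism induces a DGA map $\Phi_\Sigma\colon\cA(\La^+)\to\cA(\La^-)$ \cite{EHK}. To two transverse cobordisms with augmented negative ends, Chantraine, Dimitroglou Rizell, Ghiggini and Golovko \cite{CDGG} associate the Cthulhu complex. It has a quotient $(CF_{-\infty}(\Sigma_1,\Sigma_2),\partial_{-\infty})$ generated by the points of $\Sigma_1\cap\Sigma_2$ and the chords from $\La_2^-$ to $\La_1^-$. Legout \cite{L1} constructed a product on these quotients, and later, with similar techniques, on a variant $\mathrm{Cth}_+$ of the whole complex \cite{L2}.

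\subsection{Results}
We reprove the main theorem of \cite{L1}. The map $\mfm_2$ below is Legout's own chain-level product, recalled in Section \ref{defprod}.

\begin{teo}[{\cite[Theorem 1]{L1}}]\label{main}
Let $\Sigma_1,\Sigma_2,\Sigma_3$ be pairwise transverse exact Lagrangian cobordisms, and let $\ep_i$ be any augmentation of $\cA(\La_i^-)$.
\begin{enumerate}
\item The map
\[
\mfm_2\colon CF_{-\infty}(\Sigma_2,\Sigma_3)\otimes CF_{-\infty}(\Sigma_1,\Sigma_2)\to CF_{-\infty}(\Sigma_1,\Sigma_3)
\]
satisfies $\partial_{-\infty}\mfm_2+\mfm_2(\partial_{-\infty}\otimes\id)+\mfm_2(\id\otimes\partial_{-\infty})=0$.
\item If $\La_1^-=\emptyset$ and $\Sigma_2,\Sigma_3$ are small directed perturbations of $\Sigma_1$ (Section \ref{cup}), then the homology of each of the three complexes is identified with $H^*(\Sigma_1,\La_1^+)$, and $\mfm_2$ induces the cup product.
\end{enumerate}
\end{teo}

In \cite[Section 5.2]{L1} part (1) is split into eight relations, according to the types of the inputs and of the output. The hard ones have a chord as output, because that component of $\mfm_2$ counts configurations which cannot be glued, the \emph{unfinished buildings}. These relations are proved by compactifying several products of moduli spaces and cancelling equivalent configurations between them. Section 7 of \cite{L1} carries out such a cancellation for any number of inputs.

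We never deform an unfinished building. Instead we read the rigid disks of the cobordisms as a substitution of words for letters, that is, as an algebra map $\varphi\colon\cB\to\cC$. Here $\cB$ is generated by all chords of the two ends, and has a derivation $D$ counting disks in the ends. The algebra $\cC$ is generated by the intersection points and some of the chords, and $\varphi$ fixes those chords. If $\varphi$ is to be a chain map, the differential of such a chord $\gamma$ has to be $\partial\gamma=\varphi(D\gamma)$, and we take this as its definition.

\begin{teo}\label{dga}
For any ordered family of pairwise transverse exact Lagrangian cobordisms, with or without augmentations, the maps of Section \ref{defalg} satisfy
\[
D^2=0,\qquad \partial\varphi=\varphi D,\qquad \partial^2=0.
\]
\end{teo}

The first identity is the usual two-disk argument. The second comes from one boundary count, which is the same for all types of inputs and outputs. All the hard relations then reduce to the line
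\[
\partial^2\gamma=\partial\varphi(D\gamma)=\varphi(D^2\gamma)=0.
\]
Legout's operations are the coefficients of $\partial$ and $\varphi$ after augmentation. Thus Theorem \ref{main}(1) follows, and with no further geometry so does the next statement.

\begin{teo}[{\cite[Theorems 2--4]{L1}}]\label{ainf}
The maps $\mfm_k$ of Section \ref{defprod} satisfy the $A_\infty$ equations. The maps $\cF^k$ of Section \ref{infini} satisfy the $A_\infty$-functor equations, with target the augmentation category of the positive ends. In particular $\cF^1$ preserves products in homology.
\end{teo}

The simplification concerns Theorem \ref{main}(1) and Theorem \ref{ainf}. It uses neither the identity $\partial_{-\infty}^2=0$, which it reproves, nor the invariance or acyclicity of the Cthulhu complex. Theorem \ref{main}(2) is deduced from the classical case of a closed manifold, as in \cite{L1}, and we write out the reduction.

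Several ingredients are borrowed. The moduli spaces and their analytic foundations are those used in \cite{L1,L2}, and after augmentation our Proposition \ref{count} gives the auxiliary relations of \cite[Section 7.2]{L1}. The boundary count is modelled on the proof that $\Phi_\Sigma$ is a chain map \cite{EHK}, and the passage from a DGA to $A_\infty$ operations is that of \cite{CEKSW,BC}. A disk in an end capped by rigid disks of the cobordism is the basic configuration of Ekholm's rational symplectic field theory \cite{E}, which builds on \cite{EGH}, and Lemma \ref{closed} is an instance of his admissibility argument. DGAs generated by double points and chords of the negative end appear in \cite{PR,CDG}. There the chords generate a sub-DGA, whereas here the differential of a chord may contain intersection points.

Section \ref{moduli} fixes the moduli spaces and Section \ref{alg} proves Theorem \ref{dga}. Theorems \ref{main} and \ref{ainf} are deduced in Sections \ref{prod} and \ref{infini}.

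\section{Moduli spaces}\label{moduli}

\subsection{Lagrangian labels}
Fix pairwise transverse exact Lagrangian cobordisms $\Sigma_1,\dots,\Sigma_{d+1}$ such that the links $\La^\pm=\bigcup_i\La_i^\pm$ are chord generic. We assume that no three of them share a point (see Remark \ref{generic}). A \emph{letter of type $(i,j)$} is an element of one of the following sets:
\begin{align*}
\cX&:\ \text{points of }\Sigma_i\cap\Sigma_j, && i<j,\\
\cQ^\pm&:\ \text{chords from }\La_j^\pm\text{ to }\La_i^\pm, && i\leq j,\\
\cP^\pm&:\ \text{chords from }\La_i^\pm\text{ to }\La_j^\pm, && i<j.
\end{align*}
It is \emph{pure} if $i=j$ and \emph{mixed} otherwise. A \emph{word} of type $(i_0,i_k)$ is a sequence $w=a_1\cdots a_k$ with $a_r$ of type $(i_{r-1},i_r)$. There is an empty word $e_i$ of each type $(i,i)$.

Let $y$ be a letter of the same type as $w$. A disk with \emph{root} $y$ and word $w$ has boundary punctures asymptotic to $y,a_1,\dots,a_k$ in counterclockwise order, and the arcs between them are labelled $i_0\leq\dots\leq i_k$. In the word, $\cQ$-letters are negative punctures and $\cP$-letters are positive. At the root these signs are reversed. For a mixed chord this rule is forced by the labels. For a pure chord it is a restriction on the disks we consider.

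We call a chord \emph{outward} or \emph{inward} according as it lies in
\[
\cO=\cQ^-\cup\cP^+\qquad\text{or}\qquad\cI=\cQ^+\cup\cP^-.
\]
A disk with boundary on the cobordisms has its positive punctures on $\La^+$ and its negative punctures on $\La^-$. Therefore
\begin{equation}\label{rule}
\text{its root is in }\cX\cup\cI\text{, and its word has letters in }\cX\cup\cO.
\end{equation}

\subsection{Moduli spaces of holomorphic curves}
We use the admissible almost complex structures of \cite{CDGG,L1}. They equal fixed cylindrical structures $J^\pm$ for $\pm t\gg0$, and they are cylindrical lifts from $P$ outside a compact subset of $Y$. In the remaining region they depend on the domain and its mixed punctures, consistently with breaking \cite[Section 9]{S}. Along the arcs labelled $i$ they equal a fixed structure, the one used to define $\Phi_{\Sigma_i}$.

Let $\cM(y;w)$ be the space of non-constant holomorphic disks with root $y$ and word $w$ whose arcs labelled $i$ lie on $\Sigma_i$, up to reparametrization. We call them \emph{middle disks}. Let $\cM^\pm(y;w)$ be the analogous space of $J^\pm$-holomorphic disks on the cylinders $\R\times\La_i^\pm$, with trivial strips excluded. We call these \emph{end disks}. The index of a disk is the expected dimension of its moduli space. \emph{Rigid} disks are middle disks of index $0$, and end disks of index $1$ taken up to translation. The symbol $\#$ counts rigid disks modulo $2$.

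\subsection{Compactness}
We use the following standard analytic facts, on which \cite{CDGG,L1,L2} also rest.

\smallskip
\noindent\textbf{(F1) Transversality} (\cite{DR,CDGG}, \cite[Section 9k]{S}). For generic choices, all the spaces above are regular. Thus middle disks have index at least $0$. End disks have index at least $1$, because translation acts freely on them.

\smallskip
\noindent\textbf{(F2) Action} (Stokes' theorem, with primitives vanishing on the negative ends). A non-constant disk with no puncture at an intersection point has a positive puncture. Moreover, the total length of the pure chords in the word of a disk is bounded in terms of its root and its mixed letters. A word has at most $d$ mixed letters, so only finitely many words occur with a given root.

\smallskip
\noindent\textbf{(F3) Compactness} (\cite{BEHWZ,Ab}). A sequence of constant index in $\cM(y;w)$ or $\cM^\pm(y;w)/\R$ has a subsequence converging to a stable \emph{building}. This is a planar tree of disks distributed over floors. The middle floor contains the cobordisms, and the floors above and below it contain $\R\times\La^+$ and $\R\times\La^-$. Outside the middle floor we erase trivial strips and take disks up to translation. Two adjacent disks either lie on the same floor and share a boundary node, or share a chord which is a positive puncture of the lower disk and a negative puncture of the upper one. There are no spheres, by exactness, and no interior punctures, since there are no closed Reeb orbits. If all nodes are at intersection points or chords, the index of the sequence is
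\begin{equation}\label{index}
\nu+\sum_u\ind(u),
\end{equation}
where $u$ runs over the disks of the building and $\nu$ is the number of nodes at intersection points.

\smallskip
\noindent\textbf{(F4) Gluing} (\cite{EES,E,CDGG}, \cite[Section 9l]{S}). Consider the one-dimensional part of $\cM(y;w)$ or of $\cM^\pm(y;w)/\R$. Every building of regular disks with root $y$, word $w$ and the same index \eqref{index}, which is not itself a point of that space, is the limit of exactly one of its ends.

\begin{rem}\label{generic}
Counts of rigid regular disks do not change under small perturbations of the data. Hence triple points can be removed by a small compactly supported Hamiltonian isotopy, and (F1) can be arranged, without changing the complexes $CF_{-\infty}(\Sigma_i,\Sigma_j)$.
\end{rem}

\begin{lem}\label{closed}
Every disk of a limit building belongs to one of the spaces $\cM$ or $\cM^\pm$, with its root at the puncture leading towards $y$.
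\end{lem}

\begin{proof}
Each disk inherits labels which do not decrease as one goes round from its root. A node between different labels is a mixed letter, and its sign is forced.

Consider a node between equal labels, and the branch of the tree beyond it. This branch carries a single label. So it has no puncture at an intersection point, and the letters of $w$ on it are pure, hence negative. By stability it contains a non-constant disk. Choose one on the highest possible floor. By (F2) it has a positive puncture. This puncture is not a letter of $w$, and it is not a node inside the branch, since that would lead to a higher floor. So it is the node we started from. That node is therefore a pure chord, positive as a root and negative as a letter of a word, as required.

Finally, a stable constant disk would now have three mixed punctures, and there are no triple points.
\end{proof}

All disks of a limit building are thus regular. By \eqref{index}, rigid disks cannot break, so there are finitely many with a given root. By (F3) and (F4), the buildings at the ends of a one-dimensional moduli space are the boundary points of a compact $1$-manifold, so their number is even.

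\section{The differential graded algebra}\label{alg}

\subsection{Definition of the algebra}\label{defalg}
Let $\cB$ be the vector space spanned by the words with letters in $\cO\cup\cI$, and $\cC$ the one spanned by the words with letters in $\cX\cup\cO$. They are algebras under concatenation, the product being zero when the types do not match. Algebra maps will fix the $e_i$ and derivations will kill them. Set
\[
S(y)=\sum_w\#\cM(y;w)\,w\in\cC\quad(y\in\cX\cup\cI),\qquad
D\gamma=\sum_w\#\cM^\pm(\gamma;w)\,w\in\cB\quad(\gamma\text{ a chord of }\La^\pm),
\]
and extend $D$ to a derivation of $\cB$. Define an algebra map $\varphi\colon\cB\to\cC$ and a derivation $\partial$ of $\cC$ by
\[
\varphi(\gamma)=\begin{cases}\gamma&\gamma\in\cO,\\ S(\gamma)&\gamma\in\cI,\end{cases}
\qquad\qquad
\partial a=\begin{cases}S(a)&a\in\cX,\\ \varphi(Da)&a\in\cO.\end{cases}
\]
In other words, $\varphi(D\gamma)$ counts a rigid end disk with root $\gamma$, together with a rigid middle disk attached at each inward letter of its word.

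\subsection{Proof of Theorem \ref{dga}}

\begin{prop}\label{count}
Put $Dx=0$ for $x\in\cX$. Then
\begin{enumerate}
\item $D^2\gamma=0$ for every chord $\gamma$;
\item $\partial S(y)=\varphi(Dy)$ for every $y\in\cX\cup\cI$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By (F1) and \eqref{index}, an end disk of index $2$ breaks into two rigid end disks, the root of the second being attached at a letter of the word of the first. These pairs are exactly the terms of $D^2\gamma$, and each word arises from an even number of them.

(2) Consider a building at an end of the one-dimensional part of $\cM(y;w)$. By (F1) and \eqref{index} its disks are rigid, and it contains either one node at an intersection point and no end disk, or one end disk and no such node. By \eqref{rule}, two middle disks can be adjacent only at an intersection point.

In the first case the building consists of a disk counted by $S(y)$ and, attached at a letter $x$ of its word, a disk counted by $S(x)=\partial x$.

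In the second case let $v$ be the end disk and $\gamma$ its root. Every other disk is adjacent to $v$ and to nothing else. An inward letter in the word of $v$ cannot be a letter of $w$, so a middle disk is attached there. An outward letter cannot be the root of a middle disk, so it is a letter of $w$. Hence $v$ and the disks attached to its word form a term of $\varphi(D\gamma)$. If $\gamma$ is outward, then $\gamma\neq y$, so this term of $\partial\gamma$ is attached at a letter $\gamma$ of a disk counted by $S(y)$. If $\gamma$ is inward, it cannot occur in the word of a middle disk, so $\gamma=y$.

The buildings are thus the terms with word $w$ of $\partial S(y)$, in which one letter of $S(y)$ is differentiated, and those of $\varphi(Dy)$. Conversely, every such term is a building of index $1$ and occurs once, by (F4). Their total number is even.
\end{proof}

In characteristic two the square of a derivation is a derivation. Also $\partial\varphi$ and $\varphi D$ both satisfy $\delta(ab)=\delta(a)\varphi(b)+\varphi(a)\delta(b)$. So it suffices to check the three identities of Theorem \ref{dga} on letters.

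The identity $D^2=0$ is Proposition \ref{count}(1). The identity $\partial\varphi(\gamma)=\varphi(D\gamma)$ is the definition of $\partial$ when $\gamma$ is outward, and Proposition \ref{count}(2) when $\gamma$ is inward. Finally, for $x\in\cX$ and $\gamma\in\cO$,
\[
\partial^2x=\partial S(x)=0,\qquad \partial^2\gamma=\partial\varphi(D\gamma)=\varphi(D^2\gamma)=0.
\]
This proves Theorem \ref{dga}.\qed

\section{Product structure}\label{prod}

\subsection{Definition of the product}\label{defprod}
Fix augmentations $\ep_i$ of $\cA(\La_i^-)$. For $i<j$, the space $CF_{-\infty}(\Sigma_i,\Sigma_j)$ is spanned by the letters of type $(i,j)$ in $\cX\cup\cQ^-$. For a word $a_1\cdots a_k$ of mixed letters, put
\[
\#_\ep\cM(y;a_1\cdots a_k)=\sum\#\cM(y;\delta_0a_1\delta_1\cdots a_k\delta_k)\,\ep_{i_0}(\delta_0)\cdots\ep_{i_k}(\delta_k),
\]
where $\delta_r$ runs over the words of pure chords of $\La^-_{i_r}$. Define $\#_\ep\cM^-$ in the same way. For mixed letters $a_r\in\cX\cup\cQ^-$ and $\gamma_r\in\cQ^-\cup\cP^-$, Legout sets
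\begin{align*}
m^0_k(a_k,\dots,a_1)&=\sum_{x\in\cX}\#_\ep\cM(x;a_1\cdots a_k)\,x,\\
f^{(k)}(a_k,\dots,a_1)&=\sum_{\gamma\in\cP^-}\#_\ep\cM(\gamma;a_1\cdots a_k)\,\gamma,\\
b^{(k)}(\gamma_k,\dots,\gamma_1)&=\sum_{\gamma\in\cQ^-}\#_\ep\cM^-(\gamma;\gamma_1\cdots\gamma_k)\,\gamma.
\end{align*}
There is one exception: for $a\in\cQ^-$ the sum defining $f^{(1)}(a)$ vanishes by (F2), and one puts $f^{(1)}(a)=a$ instead. Then $\mfm_k=m_k^0+m_k^-$, where
\begin{equation}\label{mminus}
m_k^-=\sum_{k_1+\dots+k_s=k}b^{(s)}\big(f^{(k_s)}\otimes\dots\otimes f^{(k_1)}\big).
\end{equation}
The map $\mfm_1=m_1^0+b^{(1)}f^{(1)}$ is the differential $\partial_{-\infty}$, and the product is
\[
\mfm_2=m_2^0+b^{(1)}f^{(2)}+b^{(2)}\big(f^{(1)}\otimes f^{(1)}\big).
\]

\subsection{Proof of Theorem \ref{main}(1)}
Let $\bar\cC$ be the algebra of words in the mixed letters of $\cX\cup\cQ^-$. Let $\pi\colon\cC\to\bar\cC$ be the algebra map which fixes these letters, kills $\cP^+$, and sends a pure chord $\gamma$ of $\La_i^-$ to $\ep_i(\gamma)e_i$. For a family $g=(g_k)_{k\geq1}$ of multilinear maps and a mixed letter $y$, write
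\[
g^*(y)=\sum\big\langle g_k(a_k,\dots,a_1),y\big\rangle\,a_1\cdots a_k,
\]
where $\langle\,\cdot\,,y\rangle$ is the coefficient of $y$ and the sum is over words of mixed letters.

\begin{lem}\label{dual}
The differential $\partial$ descends through $\pi$ to a differential $\bar\partial$ on $\bar\cC$, and $\bar\partial y=\mfm^*(y)$ for every letter $y$ of $\bar\cC$.
\end{lem}

\begin{proof}
The kernel of $\pi$ is the ideal generated by $\cP^+$ and the elements $\gamma+\ep_i(\gamma)e_i$. On a pure chord $\gamma$ of $\La_i^-$, the map $\partial$ is the Chekanov--Eliashberg differential, so $\pi\partial\gamma=0$. If $\gamma\in\cP^+$, the root $\gamma$ is a negative puncture. By (F2) every word of $D\gamma$ then contains a letter of $\cP^+$, which $\varphi$ fixes, so again $\pi\partial\gamma=0$. Hence the kernel is stable under $\partial$.

For $x\in\cX$ we have $\bar\partial x=\pi S(x)=(m^0)^*(x)$ by definition. The map $\pi\varphi$ augments the pure chords of $\La^-$ and sends each mixed chord $\gamma'$ of $\La^-$ to $f^*(\gamma')$. For $\gamma'\in\cP^-$ this is the definition of $f$, and for $\gamma'\in\cQ^-$ it is the exception above. So for mixed $\gamma\in\cQ^-$, the element $\bar\partial\gamma=\pi\varphi(D\gamma)$ is obtained from $b^*(\gamma)$ by substituting $f^*(\gamma')$ for each letter $\gamma'$. By \eqref{mminus} this is $(m^-)^*(\gamma)$.
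\end{proof}

By Lemma \ref{dual}, the coefficient of $a_1a_2$ in $\bar\partial^2y$ is
\[
\big\langle\mfm_1\mfm_2(a_2,a_1)+\mfm_2(\mfm_1a_2,a_1)+\mfm_2(a_2,\mfm_1a_1),\,y\big\rangle.
\]
It vanishes by Theorem \ref{dga}, which proves the Leibniz rule.\qed

\subsection{Proof of Theorem \ref{main}(2)}\label{cup}
Let $\Sigma=\Sigma_1$ be a filling of $\La$. Choose a Weinstein neighbourhood of $\Sigma$ which over the end is given by
\[
\R\times J^1\La\to T^*(\R\times\La),\qquad(t,\xi,\eta,z)\mapsto(t,\xi;\,p_t=e^tz,\ p_\xi=e^t\eta).
\]
The directed perturbations of \cite[Sections 4.2 and 5.3]{L1} have the following form. Each $\Sigma_i$ is the graph of $df_i$, with $f_1=0$. The differences $f_j-f_i$ are Morse for $i<j$. For $t\geq T$ we have $f_i=e^tg_i+c_i$, where the $c_i$ are constants and $0=g_1<g_2<g_3$ are functions on $\La$.

Put $M=\Sigma\cap\{t\leq T+3\}$, and fix a metric which is a product on the end. The only smallness we need is that, over $M$, the graphs lie in the interior of a disk bundle $\{|p|\leq r\}$ contained in the Weinstein neighbourhood.

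The negative ends are empty, so $\mfm_1$ and $\mfm_2$ are the ordinary counts of strips and triangles. Their homology and product do not depend on the almost complex structure \cite[Section 8]{S}. We use two more classical results.

\smallskip
\noindent\textbf{(a) The closed case} (\cite{F,FO}; see also \cite{KMS}). Let $N$ be a closed manifold. Let $L_1,L_2,L_3\subset T^*N$ be the graphs of $dF_1,dF_2,dF_3$, pairwise transverse and without triple points. For a regular value $c$ of $F_j-F_i$, or for $c=\infty$, the intersection points with $F_j-F_i<c$ span a subcomplex of $CF(L_i,L_j)$. Its homology is $H_*(\{F_j-F_i<c\})$, compatibly with inclusions. For $c=\infty$, Poincar\'e duality takes the triangle product to the cup product. (The first two references use an almost complex structure built from a metric. The continuation maps to any other one preserve the filtration and the product.)

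\smallskip
\noindent\textbf{(b) No escape} (\cite[Lemma 7.2]{AS}). Let $(W,\lambda)$ be a Liouville domain of codimension zero in a symplectic manifold, such that $\lambda$ extends to a global primitive. Let the $L_i$ be exact Lagrangians, conical near $\partial W$, each with a primitive that is constant on $L_i\cap\partial W$. If $J$ is of contact type near $\partial W$, a holomorphic polygon with all corners inside $W$ stays in $W$. (By Stokes' theorem the part outside $W$ has non-positive area: its arcs on the $L_i$ contribute zero, and its arcs on $\partial W$ contribute at most zero.)

\smallskip
Choose $\beta(t)$ equal to $0$ for $t\leq T$ and to $1$ for $t\geq T+2$, with $0\leq\beta'<1$. Put $\lambda=-p\,dq+d(\beta p_t)$. Its Liouville field is $\beta\partial_t+(1-\beta')p_t\partial_{p_t}+p_\xi\partial_{p_\xi}$ over the end, and is radial elsewhere. So rounding the corner of $\{|p|\leq r,\ t\leq T+3\}$ gives a Liouville domain $W$. Near $\partial W$ the $\Sigma_i$ are conical, and the primitive $\beta\,\partial_tf_i-f_i$ of $\lambda|_{\Sigma_i}$ equals the constant $-c_i$.

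Let $N$ be the double of $M$. Then $W$ lies both in $\R\times Y$ and in $T^*N$. In both cases $\lambda$ differs from the ambient primitive by an exact form, so it extends to a global primitive. Choose regular almost complex structures on the two manifolds which agree on $W$ and are of contact type near $\partial W$.

Extend the $f_i$ from a neighbourhood of $M$ to generic functions $F_i$ on $N$. We have $\partial_t(F_j-F_i)>0$ on an outer collar of $M$. Let $\rho$ vanish near $M$, increase to $1$ across this collar, and equal $1$ beyond it. Replace $F_i$ by $F_i+(i-1)K\rho$ with $K$ large. Then $\{F_j-F_i<K/2\}$ is $M$ with a collar attached, and its critical points are the points of $\Sigma_i\cap\Sigma_j$.

The value at the output of a strip or triangle is at most the sum of the values at its inputs, by Stokes' theorem. So for $K$ large, a strip or triangle in $T^*N$ with inputs in $W$ has its output in $W$. By (b), these polygons are exactly the strips and triangles of $\R\times Y$. Thus $CF_{-\infty}(\Sigma_i,\Sigma_j)$ is the subcomplex of $CF(L_i,L_j)$ at level $K/2$, and the inclusions preserve products.

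By (a), this subcomplex has homology $H_*(M)\cong H^*(M,\partial M)=H^*(\Sigma,\La)$, and its inclusion induces the natural map $H_*(M)\to H_*(N)$. This map is injective, since the double retracts onto $M$. Its Poincar\'e dual is the extension by zero $H^*(M,\partial M)\to H^*(N)$, which preserves cup products. This injective map therefore sends both $[\mfm_2(a_2,a_1)]$ and $[a_2]\cup[a_1]$ to the cup product of the images of $[a_2]$ and $[a_1]$. The two classes are equal.\qed

\section{An $A_\infty$-structure}\label{infini}

\subsection{Definition of the functor}
Put $\ep_i^+=\ep_i\circ\Phi_{\Sigma_i}$. Let $\mu^k$ be the compositions of $\Aug_-(\La^+)$ for the augmentation equal to $\ep_i^+$ on the chords of $\La_i^+$ and to zero on mixed chords. On the mixed letters of $\cQ^+$, they count rigid end disks with root and word in $\cQ^+$, the pure chords being weighted by the $\ep_i^+$. Following \cite{L1}, set
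\[
\cF^k(a_k,\dots,a_1)=\sum_{\gamma\in\cQ^+}\#_\ep\cM(\gamma;a_1\cdots a_k)\,\gamma.
\]

\subsection{Proof of Theorem \ref{ainf}}
Any tuple of distinct cobordisms can be numbered in increasing order. By Lemma \ref{dual}, the coefficients of the words of length $k$ in $\bar\partial^2=0$ give
\[
\sum_{j,n}\mfm_{k-j+1}\big(\id^{\otimes k-j-n}\otimes\mfm_j\otimes\id^{\otimes n}\big)=0.
\]

The map $\pi\varphi$ kills $\cP^+$, sends a pure chord $\gamma$ of $\La_i^+$ to $\ep_i^+(\gamma)e_i$, and sends a mixed chord $\gamma\in\cQ^+$ to $\cF^*(\gamma)$. For such a mixed chord, Theorem \ref{dga} gives $\bar\partial\cF^*(\gamma)=\pi\varphi(D\gamma)$. The right-hand side is $\mu^*(\gamma)$ with $\cF^*(\gamma')$ substituted for each letter $\gamma'$. Comparing words of length $k$ gives
\[
\sum_{j,n}\cF^{k-j+1}\big(\id^{\otimes k-j-n}\otimes\mfm_j\otimes\id^{\otimes n}\big)
=\sum_{k_1+\dots+k_s=k}\mu^s\big(\cF^{k_s}\otimes\dots\otimes\cF^{k_1}\big).
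\]
For $k=2$ this says that $\cF^2$ is a homotopy between $\cF^1\mfm_2$ and $\mu^2(\cF^1\otimes\cF^1)$.\qed

\begin{rem}
One may also augment the pure chords without killing $\cP^+$. The remaining letters of type $(i,j)$ are then the generators of $\mathrm{Cth}_+(\Sigma_i,\Sigma_j)$. So the same identity $\partial^2=0$ gives $A_\infty$ operations on these spaces, built from the moduli spaces used in \cite{L2}.
\end{rem}

\end{document}
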